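\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
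\newcommand{\mA}{\mathbb{A}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mU}{\mathbb{U}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\mathrm{Sym}(n)}
\newcommand{\szn}{\mathrm{Sym}_0(n)}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\dxdt}{\,\mathrm{d}\vx\,\mathrm{d}t}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\rho}{\varrho}

\title{\textsc{Convex Integration with Random Signs\\ for the Compressible Euler Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

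\section*{Preface}

The subject of this paper is the barotropic Euler system in two or more space dimensions. The Convex-Integration-Theorem of \name{Markfelder} \cite[Theorem 4.5.2]{Mar20} turns one strict subsolution of this system into infinitely many bounded weak solutions, which share its boundary values and obey a pointwise trace condition. We give a short, self-contained proof of this theorem and of its fixed-density version \cite[Theorem 4.7.1]{Mar20}.

The proof rests on two observations. First, an eigenvector of the Reynolds stress gives an explicit trace-free direction in which a subsolution can be perturbed \emph{with either sign}. Second, if every sign is decided by tossing a coin, then the perturbations are mutually orthogonal, so Pythagoras' theorem forces strong convergence to a solution. No convex hull is computed, and neither a weak topology nor Baire's theorem is used.

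The argument works in all dimensions $n\geq 2$, yields continuum many solutions, and represents the subsolution as the mean of a random solution.

\section{Introduction}

\subsection{The Euler Equations}

The density $\rho>0$ and the momentum $\vm\in\R^n$ of a barotropic inviscid fluid satisfy
\begin{equation}\label{eq:euler}
\partial_t\rho+\Div\vm=0\,,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\rho}\Big)+\nabla p(\rho)=\vz\,.
\end{equation}
Throughout, $n\geq 2$ and the pressure is as in \cite{Mar20}: The function $p\in C^1([0,\infty))$ is convex, $p(0)=0$, and $p'>0$ on $(0,\infty)$. Given $c>0$, we seek solutions on a space-time domain which satisfy the \emph{trace condition}
\begin{equation}\label{eq:trace}
\frac{|\vm|^2}{2\rho}+\frac n2\,p(\rho)=c\qquad\text{almost everywhere.}
\end{equation}
This condition, together with control of the density, is what allows one to verify the energy inequality in the applications to Riemann problems in \cite[Chapter 6]{Mar20}.

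\subsection{Overview of Earlier Work}

Convex integration was brought to the Euler equations by \name{De~Lellis} and \name{Sz\'ekelyhidi} \cite{DS09}, \cite{DS10}. Their oscillatory lemma was extended to variable densities by \name{Chiodaroli} \cite{Chi14} and \name{Feireisl} \cite{Fei16}, see also \name{Abbatiello} and \name{Feireisl} \cite[Section 3]{AF19}. To our knowledge this line of work has so far been the shortest route to a statement like Theorem~\ref{thm:main} below. There one identifies the convex hull of the constraint set, extracts a long segment in a wave direction by Carath\'eodory's theorem, and localizes the corresponding wave. One then metrizes the weak closure of the set of subsolutions and applies Baire's theorem to a semi-continuous functional. The constructive variant in \cite[Section 5]{DS09} replaces the last step by a coupled choice of frequencies and mollification scales.

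The proof in \cite{Mar20} also follows the Baire approach. In addition it computes a $\Lambda$-convex hull, superposes waves by induction over the $H_N$-condition, and builds separate potentials for $n=2$ and $n=3$. The general frameworks of \name{Markfelder} \cite{Mar24} and of \name{Boutros}, \name{Markfelder} and \name{Titi} \cite{BMT26} cover many more equations and are again based on hulls.

Closest to the present paper is the recent existence proof of \name{Demmel} and \name{Wiedemann} \cite{DW26} for the incompressible system. It needs neither hulls nor Baire's theorem. Their Lemma~4 freezes the coefficients on a grid and oscillates along the top eigenvector of the Reynolds stress, and Section~\ref{sec:pp} below has the same layout. However, their perturbation of the flux is trace-free only on average, so that they control the total energy but not the energy density. It therefore does not give \eqref{eq:trace}. Their convergence proof uses the weak convergence of the waves and a geometric decay of the defect. Our perturbation is trace-free at every point, and our convergence proof needs neither weak convergence nor a rate.

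Several further ingredients are borrowed. Identity \eqref{eq:identity} occurs in the proof of \cite[Lemma 3 (iv)]{DS10} and again in \cite[Section 4.3]{Mar20}. There it serves to find the extreme points of the hull, whereas we use it directly as the perturbation. The operator in Section~\ref{sec:operators} is the potential of \cite[Proposition 4]{DS10}, written as a commutator. Pasting solutions on disjoint pieces is taken from \name{Luo}, \name{Xie} and \name{Xin} \cite{LXX16}. The convergence of bounded martingales in Hilbert space is classical, as is its link with the geometry of convex sets \cite{DU77}. For ordinary differential inclusions, \name{Bressan} and \name{Staicu} \cite{BS16} replaced Baire's theorem by a probabilistic construction of a different kind. We are not aware of an earlier use of random signs to obtain the convergence of a convex integration scheme for the Euler equations.

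\subsection{Structure of this Paper}

Section~\ref{sec:prel} provides the direction of oscillation and Section~\ref{sec:operators} localizes the corresponding wave. In Section~\ref{sec:thm} we state the theorem and derive it from a Perturbation Property, which is proven in Section~\ref{sec:pp}. Section~\ref{sec:further} contains two by-products. The notation and the three textbook facts that we quote are listed in the appendix.

\section{Outline and Preliminaries}\label{sec:prel}

\subsection{Adjusting the Problem}

By a \emph{state} we mean a triple $(\rho,\vm,\mS)\in\R^+\times\R^n\times\sym$, where $\mS$ stands in for the convective flux. Its \emph{Reynolds stress} is
\[
\sR(\rho,\vm,\mS):=\mS-\frac{\vm\otimes\vm}{\rho}\,.
\]
We start from a field of states with $\sR>0$ and drive $\sR$ to zero, keeping $\rho$ and $\tr\mS$ fixed. To this end we add to $(\vm,\mS)$ compactly supported fields $(\vw,\mV)$, with values in $\R^n\times\szn$, which solve
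\begin{equation}\label{eq:lin}
\Div\vw=0\,,\qquad \partial_t\vw+\Div\mV=\vz\,.
\end{equation}

For $M>0$ let $\sK_M$ be the set of states with $1/M\leq\rho\leq M$, $\tr\mS\leq M$ and $\sR\geq0$. From $\tr\mS=|\vm|^2/\rho+\tr\sR$ and $0\leq\sR\leq\mS$ we get
\begin{equation}\label{eq:bounds}
|\vm|\leq M\,,\qquad |\vm|/\rho\leq M\,,\qquad \|\sR\|\leq\|\mS\|\leq M\qquad\text{on }\sK_M\,.
\end{equation}
In particular $\sK_M$ is compact.

\subsection{A Direction of Oscillation}

\begin{lemma}\label{lem:direction}
Let $(\rho,\vm,\mS)\in\sK_M$ have Reynolds stress $\sR$. There are orthonormal vectors $\va,\vb\in\R^n$ and $\beta\in\R$ such that the matrix $\ov{\mV}:=\beta(\va\otimes\vb+\vb\otimes\va)\in\szn$ satisfies
\[
\sR(\rho,\vm+s\va,\mS+s\ov{\mV})\geq\tfrac12\sR\qquad\text{ whenever }|s|\leq\frac{\|\sR\|}{5M}\,.
\]
\end{lemma}

\begin{proof}
Let $\va$ be a unit eigenvector of $\sR$ for its largest eigenvalue $\|\sR\|$, so that $\|\sR\|\,\va\otimes\va\leq\sR$. As $n\geq2$, we can write $\vm/\rho=\alpha\va+\beta\vb$ with a unit vector $\vb\perp\va$. Then $(\vm\otimes\va+\va\otimes\vm)/\rho=2\alpha\,\va\otimes\va+\ov{\mV}$, and hence
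\begin{equation}\label{eq:identity}
\sR(\rho,\vm+s\va,\mS+s\ov{\mV})=\sR-\Big(2\alpha s+\frac{s^2}{\rho}\Big)\,\va\otimes\va\,.
\end{equation}
Since $|\alpha|$, $1/\rho$ and $\|\sR\|$ are at most $M$, the bracket is at most $(\frac25+\frac1{25})\|\sR\|\leq\frac12\|\sR\|$.
\end{proof}

\section{Operators}\label{sec:operators}

The direction just found is that of a shear wave which is carried along by the flow. A single formula localizes it in every dimension.

\begin{lemma}\label{lem:wave}
Let $\va,\vb\in\R^n$ be orthonormal, $\beta\in\R$ and $\chi\in\Cc(\R^{1+n})$. Put $\ov{\mV}:=\beta(\va\otimes\vb+\vb\otimes\va)$ and $\theta:=\vb\cdot\vx-\beta t$. For every $\lambda\geq 1$ there is a smooth solution $(\vw_\lambda,\mV_\lambda)$ of \eqref{eq:lin}, with values in $\R^n\times\szn$ and support in that of $\chi$, such that
\[
(\vw_\lambda,\mV_\lambda)=\chi\cos(\lambda\theta)\,(\va,\ov{\mV})+O(1/\lambda)\qquad\text{uniformly as }\lambda\to\infty\,.
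\]
\end{lemma}

\begin{proof}
With the skew-symmetric matrix $\mA:=\va\otimes\vb-\vb\otimes\va$ define, for smooth scalar $g$,
\[
\opL[g]:=\Big(\mA\nabla\Delta g\,,\ \partial_t\big[(\nabla^2g)\mA-\mA(\nabla^2g)\big]\Big)\,.
\]
The commutator of a symmetric and a skew-symmetric matrix is symmetric and trace-free. Skew-symmetry also gives $\Div(\mA\nabla\Delta g)=0$ and $\Div\big((\nabla^2g)\mA\big)=\vz$, while $\Div\big(\mA(\nabla^2g)\big)=\mA\nabla\Delta g$. So $\opL[g]$ solves \eqref{eq:lin}.

If $g=h(\theta)$, then $\nabla\Delta g=h'''(\theta)\,\vb$ and $\partial_t\nabla^2g=-\beta h'''(\theta)\,\vb\otimes\vb$. Because $\mA\vb=\va$ and $(\vb\otimes\vb)\mA=-\vb\otimes\va$, we obtain $\opL[h(\theta)]=h'''(\theta)\,(\va,\ov{\mV})$. Now set
\[
(\vw_\lambda,\mV_\lambda):=\opL\big[-\lambda^{-3}\chi\sin(\lambda\theta)\big]\,.
\]
All derivatives in $\opL$ have order three, so each term in which a derivative falls on $\chi$ is $O(1/\lambda)$. The remaining terms add up to $\chi\cos(\lambda\theta)\,(\va,\ov{\mV})$.
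\end{proof}

\section{The Convex-Integration-Theorem}\label{sec:thm}

\subsection{Statement of the Theorem}

\begin{thm}\label{thm:main}
Let $n\geq2$ and $r,c>0$, and let $\Gamma\subseteq\R^{1+n}$ be a non-empty Lipschitz domain, bounded or not, with outer normal $(\nu_t,\vnu_\vx)$. Suppose that $(\rho_0,\vm_0,\mU_0)\in C^1\big(\ov{\Gamma};\R^+\times\R^n\times\szn\big)$ satisfies $\rho_0>r$ and, at each point of $\Gamma$,
\begin{gather}
\partial_t\rho_0+\Div\vm_0=0\,,\qquad\partial_t\vm_0+\Div\mU_0=\vz\,,\label{eq:sub-pde}\\
\frac n2\,\lambda_{\max}\Big(\frac{\vm_0\otimes\vm_0}{\rho_0}+p(\rho_0)\id-\mU_0\Big)<c\,.\label{eq:sub-ineq}
\end{gather}
Then there are continuum many pairs $(\rho,\vm)\in L^\infty(\Gamma;\R^+\times\R^n)$ with the following properties:
\begin{enumerate}
\item For all $(\phi,\vphi)\in\Cc(\ov{\Gamma};\R\times\R^n)$,
\begin{gather*}
\iint_\Gamma\big[\rho\,\partial_t\phi+\vm\cdot\nabla\phi\big]\dxdt=\int_{\partial\Gamma}\big[\rho_0\nu_t+\vm_0\cdot\vnu_\vx\big]\phi\dS\,,\\
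\begin{aligned}
&\iint_\Gamma\Big[\vm\cdot\partial_t\vphi+\frac{\vm\otimes\vm}{\rho}:\nabla\vphi+p(\rho)\Div\vphi\Big]\dxdt\\
&\qquad=\int_{\partial\Gamma}\Big[\vm_0\cdot\vphi\,\nu_t+(\mU_0\vphi)\cdot\vnu_\vx+\frac{2c}{n}\,\vphi\cdot\vnu_\vx\Big]\dS\,;
\end{aligned}
\end{gather*}
\item $\rho=\rho_0$, and in particular $\rho\geq r$;
\item The trace condition \eqref{eq:trace} holds on $\Gamma$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains Theorems 4.5.2 and 4.7.1 of \cite{Mar20}, where $n\in\{2,3\}$. In place of \eqref{eq:sub-ineq} it is assumed there that the values lie in the interior of a set $\sU$, which consists of certain convex combinations of points of
\[
K=\Big\{(\rho,\vm,\mU)\in\R^+\times\R^n\times\szn\ \Big|\ \frac{\vm\otimes\vm}{\rho}+p(\rho)\id-\mU=\frac{2c}{n}\id\Big\}\,.
\]
That assumption implies \eqref{eq:sub-ineq} directly. Indeed, for a unit vector $\vy$ the function $(\vm\cdot\vy)^2/\rho+p(\rho)-\vy\cdot\mU\vy$ is convex and equals $2c/n$ on $K$, so it is at most $2c/n$ on $\sU$. At interior points the inequality is strict, since subtracting $\delta(\vy\otimes\vy-\id/n)$ from $\mU$ raises the function by $\delta(1-1/n)$.
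\end{rem}

\subsection{Functional Setup and the Perturbation Property}

Under the assumptions of Theorem~\ref{thm:main} put
\begin{equation}\label{eq:S0}
\mS_0:=\mU_0+\Big(\frac{2c}{n}-p(\rho_0)\Big)\id\,.
\end{equation}
Then \eqref{eq:sub-ineq} says that $\sR(\rho_0,\vm_0,\mS_0)>0$ on $\Gamma$, and \eqref{eq:trace} with $\rho=\rho_0$ says that $|\vm|^2/\rho_0=\tr\mS_0$.

Fix an open cube $Q$ with $\ov Q\subseteq\Gamma$. Choose $M$ such that $1/M\leq\rho_0\leq M$ and $\tr\mS_0\leq M$ on $\ov Q$.

\begin{defn}
Let $\sW$ be the vector space of all solutions $(\vw,\mV)\in\Cc\big(Q;\R^n\times\szn\big)$ of \eqref{eq:lin}, and let
\[
X_0:=\Big\{(\vm,\mS)\in(\vm_0,\mS_0)+\sW\ \Big|\ \sR(\rho_0,\vm,\mS)>0\text{ on }\ov Q\Big\}\,.
\]
\end{defn}

Clearly $(\vm_0,\mS_0)\in X_0$. Every $(\vm,\mS)\in X_0$ has $\tr\mS=\tr\mS_0$. Hence $(\rho_0,\vm,\mS)$ takes values in $\sK_M$ and obeys \eqref{eq:bounds}.

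\begin{prop}[Perturbation Property]\label{prop:pp}
For each $(\vm,\mS)\in X_0$ there is $(\vw,\mV)\in\sW$ such that both $(\vm,\mS)+(\vw,\mV)$ and $(\vm,\mS)-(\vw,\mV)$ lie in $X_0$, and
\begin{equation}\label{eq:gain}
\iint_Q\|\sR(\rho_0,\vm,\mS)\|^2\dxdt\leq200M^2\iint_Q|\vw|^2\dxdt\,.
\end{equation}
\end{prop}

The proof is given in Section~\ref{sec:pp}.

\subsection{Proof of the Convex-Integration-Theorem}

Call $\vm\in L^\infty(Q;\R^n)$ a \emph{local solution} on $Q$ if $|\vm|^2/\rho_0=\tr\mS_0$ a.e.\ and the pair $(\vw,\mV):=(\vm-\vm_0,\ \vm\otimes\vm/\rho_0-\mS_0)$ satisfies
\begin{equation}\label{eq:weak}
\iint_Q\vw\cdot\nabla\phi\dxdt=0\,,\qquad\iint_Q\big[\vw\cdot\partial_t\vphi+\mV:\nabla\vphi\big]\dxdt=0
\end{equation}
for all $(\phi,\vphi)\in C^1(\ov Q;\R\times\R^n)$. Integration by parts shows that every element of $\sW$ satisfies \eqref{eq:weak}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
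\textbf{Step 1: Tossing coins.} Let $\omega_0,\omega_1,\ldots$ be independent fair signs, realized on $\Sigma:=\{-1,1\}^{\N_0}$, and let $\Ex$ denote the expectation. Starting from $(\vm_0,\mS_0)$, define
\[
(\vm_{k+1},\mS_{k+1}):=(\vm_k,\mS_k)+\omega_k\,(\vw_k,\mV_k)\ \in\ X_0\,,
\]
where $(\vw_k,\mV_k)$ is a perturbation of $(\vm_k,\mS_k)$ given by Proposition~\ref{prop:pp}. We make one such choice for each of the $2^k$ values of $(\omega_0,\ldots,\omega_{k-1})$, so that $(\vw_k,\mV_k)$ depends on these signs only. Consequently $\Ex(\vm_k,\mS_k)=(\vm_0,\mS_0)$, and $\Ex[\omega_j\omega_k\,\vw_j\cdot\vw_k]=0$ for $j<k$. Thus the increments $\omega_k\vw_k$ are orthogonal in $L^2(\Sigma\times Q)$, and by Pythagoras' theorem and \eqref{eq:bounds}
\[
\sum_{j=0}^{k-1}\|\vw_j\|^2_{L^2(\Sigma\times Q)}=\|\vm_k-\vm_0\|^2_{L^2(\Sigma\times Q)}\leq4M^2|Q|\qquad\text{ for all }k\,.
\]
Therefore the orthogonal series $\sum_k\omega_k\vw_k$ converges, that is, $\vm_k\to\vm$ in $L^2(\Sigma\times Q)$ for some $\vm$. Moreover $\vw_k\to\vz$ in this space, so $\sR(\rho_0,\vm_k,\mS_k)\to0$ in $L^2(\Sigma\times Q)$ by \eqref{eq:gain}.

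\medskip
\textbf{Step 2: Two local solutions.} Along a subsequence both limits hold almost everywhere, whence
\[
(\vm_k,\mS_k)\to\Big(\vm,\frac{\vm\otimes\vm}{\rho_0}\Big)\qquad\text{ a.e.\ on }\Sigma\times Q\,,
\]
boundedly by \eqref{eq:bounds}. Recall that $\tr\mS_k=\tr\mS_0$ and that $(\vm_k-\vm_0,\mS_k-\mS_0)\in\sW$ satisfies \eqref{eq:weak}. By Fubini's theorem and dominated convergence, $\vm(\omega,\cdot)$ is a local solution for almost every $\omega\in\Sigma$, and
\begin{equation}\label{eq:mean}
\Ex\,\vm=\vm_0\,,\qquad\Ex\,\frac{\vm\otimes\vm}{\rho_0}=\mS_0\qquad\text{ a.e.\ on }Q\,.
\end{equation}
If there were only one local solution, it would thus equal $\vm_0$. This is impossible because $|\vm_0|^2/\rho_0<\tr\mS_0$. Hence there are at least two local solutions on $Q$.

\medskip
\textbf{Step 3: Pasting.} Write $\Gamma$ as a countable union of closed cubes with disjoint interiors (Lemma~\ref{lem:standard}~(a)). There are infinitely many of them, since $\Gamma$ is not compact. Choosing one of two local solutions in each cube gives continuum many different functions $\vm$ on $\Gamma$. Let $\vm$ be one of them and let $\rho:=\rho_0$. Then (b) and (c) hold.

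We have $0<\tr\mS_0=2c-np(\rho_0)$, and by convexity $p(\rho)\geq p(1)\rho$ for $\rho\geq1$, where $p(1)>0$. So $\rho_0$ is bounded on $\Gamma$. By (c), so is $\vm$.

To prove (a), let $(\phi,\vphi)\in\Cc(\ov\Gamma;\R\times\R^n)$. By \eqref{eq:sub-pde} and the Divergence Theorem, the two boundary integrals in (a) are equal to
\[
\iint_\Gamma\big[\rho_0\,\partial_t\phi+\vm_0\cdot\nabla\phi\big]\dxdt\quad\text{ and }\quad\iint_\Gamma\Big[\vm_0\cdot\partial_t\vphi+\Big(\mU_0+\frac{2c}{n}\id\Big):\nabla\vphi\Big]\dxdt\,,
\]
respectively, and $\mU_0+\frac{2c}{n}\id=\mS_0+p(\rho_0)\id$. The left-hand sides in (a) differ from these expressions by the two integrals in \eqref{eq:weak}, taken over $\Gamma$. Their integrands are bounded, have bounded support, and integrate to zero over each cube. Hence both differences vanish.
\end{proof}

\section{Proof of the Perturbation Property}\label{sec:pp}

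\begin{proof}[Proof of Proposition~\ref{prop:pp}]
Write $Y:=(\rho_0,\vm,\mS)$, a continuous map $\ov Q\to\sK_M$. Since $\ov Q$ is compact, $\sR(Y)\geq2\eta\,\id$ for some $\eta>0$. The compact set
\[
\sK:=\sK_M\cap\{\sR\geq\eta\,\id\}
\]
lies in the open set of states with $\sR>0$. So there is $\ep>0$ such that every triple within distance $2\ep$ of $\sK$ is a state with $\sR>0$.

Divide $Q$ into finitely many congruent open cubes $Q_i$, and let $Y_i$ be the value of $Y$ at the centre of $Q_i$. By uniform continuity, a fine enough grid satisfies
\begin{equation}\label{eq:grid}
|Y-Y_i|<\ep\ \text{ on }Q_i\,,\qquad\sum_i|Q_i|\,\|\sR(Y_i)\|^2\geq\frac12\iint_Q\|\sR(Y)\|^2\dxdt\,.
\end{equation}
Put $\sigma_i:=\|\sR(Y_i)\|/(5M)>0$. Lemma~\ref{lem:direction}, applied to $Y_i$, yields $\va_i,\vb_i,\beta_i$ and a trace-free matrix $\ov{\mV}_i$ with
\begin{equation}\label{eq:segment}
Y_i+s\,(0,\va_i,\ov{\mV}_i)\in\sK\qquad\text{ for all }|s|\leq\sigma_i\,.
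\end{equation}
Pick $\chi_i\in\Cc(Q_i;[0,1])$ with $\iint\chi_i^2\dxdt>\frac12|Q_i|$. Let $(\vw,\mV)\in\sW$ be the sum over $i$ of the waves of Lemma~\ref{lem:wave} for the data $\va_i,\vb_i,\beta_i$ and $\sigma_i\chi_i$. With $\theta_i:=\vb_i\cdot\vx-\beta_it$ we then have
\[
(\vw,\mV)=\sigma_i\chi_i\cos(\lambda\theta_i)\,(\va_i,\ov{\mV}_i)+O(1/\lambda)\qquad\text{ on }Q_i\,,
\]
and $(\vw,\mV)$ vanishes outside the cubes $Q_i$.

For large $\lambda$ the error term is smaller than $\ep$. By \eqref{eq:grid} and \eqref{eq:segment}, both $Y+(0,\vw,\mV)$ and $Y-(0,\vw,\mV)$ then stay within distance $2\ep$ of $\sK$. Hence $(\vm,\mS)\pm(\vw,\mV)\in X_0$.

Finally, $\cos^2y=\frac12+\frac12\cos2y$ and the Riemann--Lebesgue lemma give
\[
\lim_{\lambda\to\infty}\iint_{Q_i}|\vw|^2\dxdt=\frac{\sigma_i^2}{2}\iint_{Q_i}\chi_i^2\dxdt>\frac{|Q_i|\,\|\sR(Y_i)\|^2}{100M^2}\,.
\]
Summing over $i$ and using \eqref{eq:grid}, we obtain \eqref{eq:gain} for all large $\lambda$.
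\end{proof}

\section{Further Consequences}\label{sec:further}

The proof shows that the Reynolds stress of the subsolution is the covariance of an ensemble of exact solutions, divided by the density.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main} there is a random field $\vm$ such that $(\rho_0,\vm)$ almost surely has properties (a)--(c), and a.e.\ on $\Gamma$
\[
\Ex\,\vm=\vm_0\,,\qquad\frac1{\rho_0}\,\Ex\big[(\vm-\vm_0)\otimes(\vm-\vm_0)\big]=\sR(\rho_0,\vm_0,\mS_0)\,.
\]
\end{cor}

\begin{proof}
In Step 3 paste the random local solutions of Step 2, and use \eqref{eq:mean}.
\end{proof}

It is remarked in \cite[Section 4.7]{Mar20} that the method developed there also yields solutions with $\rho\not\equiv\rho_0$. These can be recovered as well.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main} there are bounded solutions with continuum many different densities $\rho>r$, all of which have properties (a) and (c).
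\end{cor}

\begin{proof}
Let $g\in\Cc(\Gamma)$ with $\partial_1\partial_2g\not\equiv0$. The triple
\[
\Big(2\,\partial_1\partial_2g\,,\ -\partial_t\big(\partial_2g\,\ve_1+\partial_1g\,\ve_2\big)\,,\ \partial_t^2g\,(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)\Big)
\]
solves \eqref{eq:sub-pde} and has compact support in $\Gamma$. Adding any sufficiently small multiple of it to $(\rho_0,\vm_0,\mU_0)$ preserves the assumptions of Theorem~\ref{thm:main} and the boundary values. Apply the theorem to each of these subsolutions.
\end{proof}

\appendix
\section{Notation and Lemmas}

We write $\R^+=(0,\infty)$. The symbols $\sym$ and $\szn$ denote the symmetric and the symmetric trace-free $n\times n$ matrices. Inequalities between symmetric matrices are meant in the sense of quadratic forms, $\lambda_{\max}$ is the largest eigenvalue and $\|\cdot\|$ is the operator norm. Distances between states refer to the Euclidean norm. Furthermore $[\va\otimes\vb]_{ij}=a_ib_j$, and $\ve_i$ is the $i$-th standard basis vector. The operators $\nabla$, $\nabla^2$, $\Delta$ and $\Div$ act in $\vx$ only. Gradients of scalars are column vectors, and the divergence of a matrix is taken row by row. Functions in $\Cc(\ov\Gamma)$ may be non-zero on $\partial\Gamma$.

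Apart from basic integration theory, only the following facts were used.

\begin{lemma}\label{lem:standard}
Let $d\in\N$.
\begin{enumerate}
\item Every open subset of $\R^d$ is a countable union of closed cubes with pairwise disjoint interiors \cite[Chapter 1, Theorem 1.4]{SS05}.
\item \emph{(Riemann--Lebesgue lemma)} If $f\in L^1(\R^d)$ and $\theta$ is a non-zero linear form on $\R^d$, then $\int f\cos(\lambda\theta)\to0$ as $\lambda\to\infty$ \cite[Chapter 2]{SS05}.
\item \emph{(Divergence Theorem)} If $\Gamma\subseteq\R^d$ is a Lipschitz domain with outer normal $\vnu$, and $\vf\in C^1(\ov\Gamma;\R^d)$ has compact support in $\ov\Gamma$, then $\int_\Gamma\sum_{i=1}^d\partial_if_i=\int_{\partial\Gamma}\vf\cdot\vnu\dS$. See \cite[Section 3.1.2]{Nec12} for bounded $\Gamma$. The general case follows by a partition of unity.
\end{enumerate}
\end{lemma}

\end{document}
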